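\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dih}{\mathbb{D}}
\newcommand{\hsd}{\mathscr{H}}
\newcommand{\sol}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short construction of free boundary minimal\\ M\"obius bands in toroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schulz's theorem on infinite families of embedded free boundary minimal M\"obius bands and annuli in strictly mean convex toroids. The equivariant min-max theorem is applied to a sweepout given by a single formula. One antiperiodic function with values $\pm1$ then yields the width estimate and controls the multiplicity of the limit, its position relative to the symmetry axes and its orientability.
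\end{abstract}

\section{Introduction}

Which compact surfaces can be embedded in a given compact three-manifold so that they have zero mean curvature and end on the ambient boundary at a right angle? When such free boundary minimal surfaces are expected to be unstable, a principal tool is the min-max theory of Simon--Smith \cite{Smith} and Colding--De~Lellis \cite{CD}, whose free boundary and equivariant versions were developed in \cite{GJ,Li,KetoverEq,KetoverFB}. It delivers the solution as a varifold limit, and much of the work in an application goes into recognising that limit. Franz and Schulz \cite{FS} showed that the first Betti number cannot increase in the limit if the ambient boundary is strictly mean convex. This invariant, however, does not tell an annulus from a M\"obius band. The Euclidean ball contains no free boundary minimal M\"obius bands, not even branched ones \cite{Toro}. In solid tori, where the free boundary problem was already raised by Courant \cite{Courant}, Schulz \cite{Schulz} found infinitely many. The purpose of this article is to give a simpler proof of his result.

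For $\rho>2$ let
\[
M=\Bigl\{x\in\R^3:\bigl(\sqrt{x_1^2+x_2^2}-\rho\bigr)^2+x_3^2\le1\Bigr\}.
\]
One principal curvature of $\partial M$ equals $1$ and the other is at least $-1/(\rho-1)$, so $\partial M$ is strictly mean convex. The half-turn about the $x_1$-axis and the rotation by $2\pi/n$ about the $x_3$-axis generate a dihedral group $\dih_n$ of orientation-preserving isometries of $M$. The axes of its horizontal half-turns meet $M$ in the segments
\[
\xi_k=\bigl\{\bigl(r\cos(k\pi/n),\,r\sin(k\pi/n),\,0\bigr):\abs{r-\rho}\le1\bigr\},\qquad k=0,\dots,2n-1.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Schulz}}]\label{thm:main}
Let $\rho>2$ and let $n\ge5(\rho+1)/2$ be an integer. There is an embedded, $\dih_n$-equivariant free boundary minimal surface $\sol_n\subset M$ such that
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item $\xi_k\subset\sol_n$ for even $k$, while for odd $k$ the segment $\xi_k$ meets $\sol_n$ orthogonally, in exactly one point;
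\item $\sol_n$ is a M\"obius band for odd $n$ and an annulus for even $n$;
\item $n\pi<\hsd^2(\sol_n)<2n\pi$, where $\hsd^2$ denotes area.
\end{enumerate}
\end{theorem}

The count in (i) is a small addition to the original statement. We keep the framework of \cite{Schulz}, in which the min-max theorem of \cite{FS} (Theorem~\ref{thm:minmax} below) is applied to helicoidal bands that degenerate to $n$ flat discs. That general theorem is the only deep result we use. What we simplify is the part of the argument that is specific to the toroid.

In \cite{Schulz} the sweepout is made by translating a helicoid and then cutting, compressing, reconnecting and smoothing it. In Section~\ref{sec:sweepout} we move the helicoid by M\"obius transformations of the cross-section instead, and it degenerates to the discs by itself. The width estimate of \cite{Schulz} combines a topological projection lemma with the isoperimetric inequality in balls. The limit is then identified by means of Ketover's theorems on the parity of the multiplicity \cite{KetoverEq,KetoverFB} and a second topological analysis in a quotient, involving the surgery theorem \cite[Theorem~4.11]{FS}, a study of surgeries on M\"obius bands and the Riemann--Hurwitz formula. We need none of these tools. We record on which side of a slice a point of the universal cover lies. The resulting \emph{side function} changes sign under both generators of the symmetry group, and this property survives any limit with bounded area. It gives the width estimate in Section~\ref{sec:width} and, with a count of fixed points, properties (i)--(iii) in Section~\ref{sec:proof}.

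Three ideas are taken from \cite{Schulz} and proved again here: bounding area from below by projection to the cross-section, the variation used in Section~\ref{sec:discs}, and the comparison of normals at two axes when $n$ is odd. Conformal dilations are a classical source of families with controlled area \cite{LY,MN}; see \cite{KS} for a recent free boundary instance. It is also common in min-max theory to follow the regions bounded by the slices, as in \cite{CFS,Schulz} for width estimates and in \cite{WZ} together with the limit varifold.

\section{Construction of a conformal sweepout}\label{sec:sweepout}

\paragraph{Coordinates and symmetries.}
Fix $\rho$ and $n$ as in Theorem~\ref{thm:main}. Let $\B^2\subset\mathbb{C}$ be the closed unit disc and $Z=\B^2\times\R$. The universal covering
\[
\Phi\colon Z\to M,\qquad
\Phi(y,t)=\bigl((\rho+\re y)\cos(2t/n),\ (\rho+\re y)\sin(2t/n),\ \im y\bigr)
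\]
induces on $Z$ the metric
\begin{equation}\label{eqn:metric}
\abs{dy}^2+f^2\,dt^2,\qquad f=\frac{2(\rho+\re y)}{n}\le\frac45 .
\end{equation}
The generators of $\dih_n$ lift to the isometries
\[
\tau(y,t)=(y,t+\pi),\qquad\sigma(y,t)=(\bar y,-t),
\]
and $\tau^n$ generates the deck group. The map $\tau^k\sigma$ is the half-turn about the lift $[-1,1]\times\{k\pi/2\}$ of $\xi_k$. The function $y$, the form $dt$, the Killing field $\partial_t$ and the unit field $e=f^{-1}\partial_t$ descend to $M$. We call the images of the sets $\{t=\mathrm{const}\}$ \emph{meridian discs}, and write $\tilde\Sigma=\Phi^{-1}(\Sigma)$ for $\Sigma\subset M$. Surfaces in $M$ are always compact, smooth and properly embedded, and $\nu$ denotes a local unit normal.

\paragraph{Side functions.}
A \emph{side function} for a $\dih_n$-equivariant surface $\Sigma\subset M$ is a locally constant function $u\colon Z\setminus\tilde\Sigma\to\{-1,1\}$ such that
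\begin{equation}\label{eqn:odd}
u\circ\tau=-u,\qquad u\circ\sigma=-u.
\end{equation}

\begin{lemma}\label{lem:side}
If $\Sigma$ has a side function, then $\xi_k\subset\Sigma$ for every even $k$, and
\begin{equation}\label{eqn:projection}
\hsd^2(\Sigma)\ge\int_\Sigma\abs{\sk{\nu,e}}\ge n\pi.
\end{equation}
\end{lemma}

\begin{proof}
For even $k$ we have $u\circ\tau^k\sigma=-u$, so $u$ cannot be defined at a fixed point of $\tau^k\sigma$. Since $u\circ\tau=-u$, every segment $\{y\}\times[0,\pi]$ meets $\tilde\Sigma$. By equivariance, the projection $y\colon\Sigma\to\B^2$ therefore takes each value at least $n$ times. Its Jacobian is $\abs{\sk{\nu,e}}$, and the area formula gives \eqref{eqn:projection}.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\Sigma^j$ be surfaces of uniformly bounded area with side functions $u_j$. A subsequence of $u_j$ converges in $L^1_{\mathrm{loc}}(Z)$ to a function $u\colon Z\to\{-1,1\}$ satisfying \eqref{eqn:odd} almost everywhere. Along this subsequence,
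\begin{equation}\label{eqn:bv}
\Bigl\lvert\int_Z u\dv X\Bigr\rvert\le2\liminf_{j\to\infty}\int_{\tilde\Sigma^j}\abs{\sk{X,\nu}}
\end{equation}
for every smooth vector field $X$ with compact support in the interior of $Z$. If $\Sigma^j$ converges to a varifold supported on a $\dih_n$-equivariant surface $\Gamma$, then $\Gamma$ has a side function.
\end{lemma}

\begin{proof}
Since $u_j$ jumps by at most $2$ across $\tilde\Sigma^j$, the divergence theorem gives $\abs{\int_Zu_j\dv X}\le2\int_{\tilde\Sigma^j}\abs{\sk{X,\nu}}$. Thus $u_j$ is locally bounded in $BV$ and has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem~3.23]{AFP}. Both \eqref{eqn:odd} and the inequality pass to the limit. In the situation of the last claim, the right-hand side of \eqref{eqn:bv} is zero whenever the support of $X$ avoids $\tilde\Gamma$. Hence $u$ has a locally constant representative on $Z\setminus\tilde\Gamma$.
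\end{proof}

\paragraph{Dilated helicoids.}
For $\abs{s}<1$ let $\varphi_s(y)=(y-s)/(1-sy)$, a conformal automorphism of $\B^2$, and let $\varphi_{\pm1}$ be the constant $\mp1$. For $s\in[-1,1]$ we define $\Sigma_s\subset M$ and $u_s$ by
\begin{equation}\label{eqn:sweepout}
\tilde\Sigma_s=\bigl\{(y,t)\in Z:\im\bigl(e^{-it}\varphi_s(y)\bigr)=0\bigr\},\qquad
u_s(y,t)=\sign\im\bigl(e^{-it}\varphi_s(y)\bigr).
\end{equation}
Both $\tau$ and $\sigma$ reverse the sign of $\im(e^{-it}\varphi_s(y))$, so $\Sigma_s$ is well defined and $\dih_n$-equivariant, and $u_s$ satisfies \eqref{eqn:odd}. At the endpoints, $u_{\pm1}=\pm\sign\sin t$ and $\Sigma_{\pm1}$ consists of $n$ meridian discs. By dominated convergence, $u_s$ is continuous in $L^1_{\mathrm{loc}}(Z)$ as a function of $s\in[-1,1]$.

\begin{lemma}[Sweepout]\label{lem:sweepout}
For $\abs{s}<1$ the sets $\Sigma_s$ are surfaces with first Betti number $\beta_1(\Sigma_s)=1$ and depend smoothly on $s$. They converge to $\Sigma_{\pm1}$ as varifolds when $s\to\pm1$, and
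\[
\hsd^2(\Sigma_s)\le\tfrac{148}{75}\,n\pi<2n\pi .
\]
\end{lemma}

\begin{proof}
The set $\tilde\Sigma_0$ is the helicoid $\{(re^{it},t):r\in[-1,1],\ t\in\R\}$, so $\Sigma_0$ is an annulus or a M\"obius band. The diffeomorphism $(y,t)\mapsto(\varphi_s(y),t)$ descends to $M$ and carries $\Sigma_s$ to $\Sigma_0$. This proves the first claim.

Away from the circle $\{y=s\}$, the surface $\Sigma_s$ is the $n$-sheeted graph $t\in\arg\varphi_s(y)+\pi\Z$. For any Borel set $A\subset\B^2$ we obtain from \eqref{eqn:metric}
\begin{equation}\label{eqn:area}
\hsd^2\bigl(\Sigma_s\cap\{y\in A\}\bigr)=n\int_A\sqrt{1+f^2\abs{\varphi_s'/\varphi_s}^2},
\qquad\text{where}\quad
\Bigl\lvert\frac{\varphi_s'}{\varphi_s}\Bigr\rvert=\frac{1-s^2}{\abs{y-s}\,\abs{1-sy}}\le\frac{2}{\abs{y-s}}.
\end{equation}
Hence the area over $\{\abs{y\mp1}<\delta\}$ is $O(\delta)$, uniformly in $s$. Outside this set $\varphi_s\to\mp1$ smoothly as $s\to\pm1$, so the graphs converge smoothly there. Varifold convergence follows.

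The inequality $\sqrt a\le(1+a)/2$ with $a=\abs{\varphi_s}^2+f^2\abs{\varphi_s'}^2$, together with $f\le4/5$, gives
\[
\frac{\hsd^2(\Sigma_s)}{n}\le\frac12\int_{\B^2}\Bigl(\abs{\varphi_s}+\frac1{\abs{\varphi_s}}\Bigr)+\frac{8}{25}\int_{\B^2}\frac{\abs{\varphi_s'}^2}{\abs{\varphi_s}} .
\]
By a change of variables, the last integral equals $\int_{\B^2}\abs{y}^{-1}=2\pi$. For $0<r\le1$ the set $\{\abs{\varphi_s}\le r\}$ is a disc of radius $r(1-s^2)/(1-s^2r^2)\le r$. As $r+1/r$ is decreasing on this interval, the superlevel sets of the first integrand have the largest area when $s=0$. The first integral is thus at most its value $8\pi/3$ at $s=0$. Finally, $\frac43+\frac{16}{25}=\frac{148}{75}$.
\end{proof}

\section{Estimate of the width}\label{sec:width}

We state the min-max theorem for one parameter. Let $N$ be a compact Riemannian three-manifold with strictly mean convex boundary, and $G$ a finite group of orientation-preserving isometries of $N$. A \emph{$G$-sweepout} is a family $\{\Sigma_s\}_{s\in[-1,1]}$ of $G$-invariant sets which is continuous in the varifold sense and, for $\abs s<1$, is a smooth family of properly embedded surfaces. Its \emph{saturation} $\Pi$ consists of the families $\{\Psi_s(\Sigma_s)\}$, where $\{\Psi_s\}_{s\in[-1,1]}$ is a smooth family of diffeomorphisms of $N$ commuting with $G$ and $\Psi_{\pm1}=\mathrm{id}$. Its \emph{width} is
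\[
W=\inf_{\{\Lambda_s\}\in\Pi}\ \sup_{s\in[-1,1]}\hsd^2(\Lambda_s).
\]

\begin{theorem}[{\cite[Theorems 1.4 and 1.8]{FS}}]\label{thm:minmax}
If $W>\max\{\hsd^2(\Sigma_{-1}),\hsd^2(\Sigma_1)\}$, there are smooth slices $\Sigma^j$ of members of $\Pi$ with $\hsd^2(\Sigma^j)\to W$ which converge as varifolds to $\sum_{i=1}^Km_i\Gamma_i$. Here the $m_i$ are positive integers, the $\Gamma_i$ are pairwise disjoint, compact, connected, properly embedded free boundary minimal surfaces, and
\[
\sum_{i=1}^K\beta_1(\Gamma_i)\le\liminf_{j\to\infty}\beta_1(\Sigma^j).
\]
\end{theorem}

From now on $\Pi$ and $W$ refer to the $\dih_n$-sweepout \eqref{eqn:sweepout} of $M$.

\begin{lemma}\label{lem:lift}
The slices of any $\{\Lambda_s\}\in\Pi$ have side functions $v_s$ which are continuous in $L^1_{\mathrm{loc}}(Z)$ as a function of $s\in[-1,1]$ and satisfy $v_{\pm1}=\pm\sign\sin t$.
\end{lemma}

\begin{proof}
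Write $\Lambda_s=\Psi_s(\Sigma_s)$ and lift $\Psi_s$ to a smooth family of diffeomorphisms $\tilde\Psi_s$ of $Z$ with $\tilde\Psi_{-1}=\mathrm{id}$. By uniqueness of lifts of homotopies, each $\tilde\Psi_s$ commutes with $\tau$ and $\sigma$. In particular $\tilde\Psi_1$ is a deck transformation commuting with $\sigma$, hence the identity. We can take $v_s=u_s\circ\tilde\Psi_s^{-1}$.
\end{proof}

\begin{lemma}[Width]\label{lem:width}
We have $n\pi<W<2n\pi$.
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:sweepout}. Suppose that $W\le n\pi$, and let $C=\B^2\times[0,\pi]$. Along any member of $\Pi$, the integral $\int_Cv_s$ passes continuously from a negative to a positive value. We can therefore select slices $\Sigma^j$ with side functions $u_j$ such that
\[
\hsd^2(\Sigma^j)\le n\pi+1/j,\qquad\int_Cu_j=0.
\]
Let $u$ be a limit as in Lemma~\ref{lem:compact}. By \eqref{eqn:projection},
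\[
\int_{\Sigma^j}\bigl(1-\sk{\nu,e}^2\bigr)\le2\int_{\Sigma^j}\bigl(1-\abs{\sk{\nu,e}}\bigr)\le\frac2j .
\]
By the Cauchy--Schwarz inequality, the right-hand side of \eqref{eqn:bv} then vanishes for every $X$ orthogonal to $e$. This means that $u$ depends only on $t$.

By \eqref{eqn:bv} again, the total variation of $u$ on $\B^2\times I$ is at most $2\liminf_j\hsd^2(\Sigma^j)/n\le2\pi$ for every open interval $I$ of length $\pi$. Each jump of $u$ contributes $2\pi$, so $I$ contains at most one jump. But $u$ jumps at $t=0$ because $u\circ\sigma=-u$, and it jumps at some $0<t<\pi$ because $\int_Cu=0$. This is a contradiction.
\end{proof}

\section{Recognising the meridian discs}\label{sec:discs}

The next lemma is a reformulation of \cite[Theorem~4.1]{Schulz}, and the proof uses the same variation.

\begin{lemma}\label{lem:discs}
Let $\Gamma\subset M$ be a connected free boundary minimal surface which is not a meridian disc. Then $dt$ is not exact on $\Gamma$. In particular, $\beta_1(\Gamma)\ge1$ and $\Gamma$ meets every meridian disc.
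\end{lemma}

\begin{proof}
Suppose that $dt=dh$ on $\Gamma$. Since $\partial_t=f^2\nabla t$ is a Killing field tangent to $\partial M$, the first variation formula gives
\[
0=\int_\Gamma\dv_\Gamma(h\,\partial_t)=\int_\Gamma\sk{\nabla^\Gamma h,\partial_t}=\int_\Gamma f^2\abs{\nabla^\Gamma h}^2 .
\]
So $\Gamma$ lies in a meridian disc and, being properly embedded, is all of it. For the last claim, note that $dt$ is exact on the complement of any meridian disc.
\end{proof}

\section{Topology of the limit surface}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:width}, Theorem~\ref{thm:minmax} applies. It yields slices $\Sigma^j$ converging to a $\dih_n$-invariant varifold $\sum_im_i\Gamma_i$ of mass $W$, and $\sum_i\beta_1(\Gamma_i)\le1$ by Lemma~\ref{lem:sweepout}.

If one $\Gamma_i$ were a meridian disc, then all would be, by Lemma~\ref{lem:discs} and disjointness. The rotations about the $x_3$-axis would permute them in orbits of length $n$, making $W$ a multiple of $n\pi$, contrary to Lemma~\ref{lem:width}. Hence $dt$ is not exact on any $\Gamma_i$, and the Betti number bound leaves a single component $\sol_n$, with some multiplicity $m$. The space $H^1(\sol_n;\R)$ is spanned by the class of $dt$. There are no closed minimal surfaces in $\R^3$, so $\sol_n$ is an annulus or a M\"obius band.

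By Lemmata~\ref{lem:lift} and~\ref{lem:compact}, $\sol_n$ has a side function $u$. Consider the points of $\tilde\sol_n$ at which $u$ takes different values on the two local sides. They form a $\tau$-invariant set which is open and closed in $\tilde\sol_n$. It is not empty, since otherwise $u$ would extend to a constant on $Z$, against \eqref{eqn:odd}. As $\sol_n$ is connected, this set is all of $\tilde\sol_n$. Let $\nu$ be the unit normal of $\tilde\sol_n$ pointing into $\{u=1\}$. Then \eqref{eqn:odd} implies
\begin{equation}\label{eqn:normal}
\tau_*\nu=-\nu,\qquad\sigma_*\nu=-\nu .
\end{equation}

(i) For even $k$, Lemma~\ref{lem:side} gives $\xi_k\subset\sol_n$. For odd $k$, the half-turn $\tau^k\sigma$ preserves $\nu$ by \eqref{eqn:normal}, so $\nu$ is tangent to its axis wherever the axis meets $\tilde\sol_n$. Thus $\sol_n$ meets $\xi_k$ only orthogonally, in a finite number $c\ge0$ of points. By equivariance, $c$ is the same for all odd $k$.

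Let $R\in\dih_n$ be the half-turn about $\xi_1$. Its fixed set in $M$ is $\xi_1\cup\xi_{n+1}$. Since $R^*dt=-dt$, the Lefschetz number of $R$ on $\sol_n$ is $1-(-1)=2$. For a smooth involution of a compact surface, the Lefschetz number is the Euler characteristic of the fixed set. (Apply Hopf's trace formula to an invariant triangulation in which every invariant simplex is fixed pointwise.) Therefore
\[
2=\chi(\sol_n\cap\xi_1)+\chi(\sol_n\cap\xi_{n+1})=
\begin{cases}2c&\text{if $n$ is even,}\\ c+1&\text{if $n$ is odd,}\end{cases}
\]
and $c=1$ in both cases.

(ii) If $n$ is even, $\tau^n$ preserves $\nu$ by \eqref{eqn:normal}. Then $\nu$ descends to $\sol_n$, which is therefore an annulus. If $n$ is odd, $R$ preserves the normal directions at the point $\sol_n\cap\xi_1$ and reverses them along $\xi_{n+1}\subset\sol_n$. This is impossible on a connected surface with a global unit normal, so $\sol_n$ is a M\"obius band.

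(iii) By \eqref{eqn:projection} and Lemma~\ref{lem:width} we have $mn\pi\le m\hsd^2(\sol_n)=W<2n\pi$. Hence $m=1$, and $\hsd^2(\sol_n)=W$ lies strictly between $n\pi$ and $2n\pi$.
\end{proof}

\section{Other cross-sections and open questions}

The round shape of the cross-section matters only in Lemma~\ref{lem:sweepout}. Let $D\subset\{\re y>-\rho\}$ be any smoothly bounded closed topological disc which is symmetric under complex conjugation and generates a strictly mean convex solid of revolution. Choose a Riemann map $\psi\colon D\to\B^2$ commuting with conjugation, and replace $\varphi_s$ by $\varphi_s\circ\psi$ in \eqref{eqn:sweepout}. Since $\psi$ is a diffeomorphism up to the boundary and $nf$ is bounded independently of $n$, the estimate in \eqref{eqn:area} gives $\hsd^2(\Sigma_s)\le n\hsd^2(D)+c_0$, with $c_0$ independent of $n$ and $s$. The remaining arguments are unchanged. Thus Theorem~\ref{thm:main} holds in this solid for all large $n$, with the area $\pi$ of the cross-section replaced by $\hsd^2(D)$.

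Our lower bound for the width is obtained by compactness and so, unlike the one in \cite[Section~3]{Schulz}, does not give an explicit gap above $n\pi$. Schulz also conjectures that surfaces with properties (i) and (ii) exist for every $n\ge1$. Our argument needs $W<2n\pi$ to exclude unions of meridian discs, and it leaves the case of small $n$ open.

\end{document}
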